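# Shortest Plans in the Random Blocks World

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the average length of shortest plans in the Blocks World. Every instance with $n$ blocks can be solved in at most $2n$ moves by putting all misplaced blocks on the table and building the goal from there. Slaney and Thiébaux conjectured in 1996 that this naive method is asymptotically optimal on random instances. We prove the conjecture and find the rate of convergence. For uniformly random initial and goal states, the expected optimum is $2n-\Theta(\sqrt n\log n)$, and the expected performance ratio of the naive method is $1+\Theta(\log n/\sqrt n)$. Both statements follow from a law that holds for arbitrary prescribed tower heights: up to absolute constants, a tower of height $h$ lets an optimal plan save $1+\frac12+\dots+\frac1h$ moves. We also give a polynomial-time planner whose average saving is within a constant factor of the optimal one.

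## 1 Introduction

The Blocks World is a standard example of automated planning. Blocks stand in towers on a table, and one arrangement must be turned into another by moving one block at a time. Finding a shortest plan is NP-hard [2,3], but finding a plan of at most twice the optimal length is easy. The *unstack-stack* planner US puts all misplaced blocks on the table and then assembles the goal.

Planners are usually compared on random instances. Slaney and Thiébaux [6,7] ran US and two refinements on instances with thousands of blocks and observed average performance ratios far below 2. This led them to conjecture that, as the number of blocks grows, even US is on average as good as an optimal planner [6]. To the best of our knowledge, the conjecture has remained open.

The difficulty is the lower bound on optimal plans: one has to show that almost every block moves twice. The obvious reason for a block to move twice is that some other block lies beneath it in both states. This applies to only about 40% of the blocks [7], and so accounts for only about $1.4n$ moves. The other forced moves come from conflicts between several towers, which a planner can resolve in exponentially many ways.

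In this paper, we bound all of these choices at once. We describe a plan by the order in which it first touches the blocks. The blocks that move only once are *records* of this order. We slice the order at the moments when the number of untouched blocks halves, and round the untouched part of each initial tower to a coarse grid. The rounded slices are few enough for a union bound, and each is unlikely to contain many records. Our contributions are the following.

- We express the optimal plan length through a maximum number of records (Section 4).
- For all prescribed tower heights, we determine the expected difference between $2n$ and the optimum up to an absolute constant factor (Section 5).
- We prove the conjecture of Slaney and Thiébaux with the exact order of convergence. We also give a planner that uses at most $2n-(1-o(1))\sqrt n\ln n$ moves on average (Section 6).

**Related Work.** Chenoweth [2] and Gupta and Nau [3] proved the NP-hardness of optimal Blocks World planning, and Selman [5] showed that it has no polynomial-time approximation scheme unless P = NP. Gupta and Nau traced the hardness to *deadlocks*, which are cyclic dependencies between blocks.

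The closest work is that of Slaney and Thiébaux [6,7]. They compute optimal plans from minimum hitting sets of deadlocks, count and sample states, and study the number of towers of a random state. Our Proposition 2 recasts the deadlock characterization in terms of orders. Lemma 9 includes their estimate of about $\sqrt n$ towers, with the error bounds that we need. The harmonic law for the records of a fixed random sequence is classical [4]. Our task is to bound the number of records when the order is chosen after seeing the instance. For this we combine the rounding with the standard bound on an expected maximum by exponential moments [1].

## 2 Motivating Example

Write towers from bottom to top, and consider the initial and goal states
$$I=\{(a,b,c),\,(d,e,f)\},\qquad G=\{(e,c,a),\,(b,d,f)\}.$$
The planner US takes eight moves. Seven suffice: put $f$ and $e$ on the table, $c$ on $e$, $b$ on the table, $a$ on $c$, $d$ on $b$, and $f$ on $d$.

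This plan first touches the blocks in the order $f,e,c,b,a,d$. Every block other than $f$ is touched later than all blocks beneath it in the goal, so it can go directly to its final place. No order has this property for $f$, because $f$ is above $d$ in both states.

Now suppose that both states are random and have about $\sqrt n$ towers. Consider the period in which the number of untouched blocks falls from $2q$ to $q$. In each goal tower, read from the bottom upwards the blocks that were untouched at the start of the period. Only those before the first block that is still untouched at its end can go directly to their final places during the period. If the order ignores the goal, half of the blocks that we read stop the count. We therefore expect $O(1)$ direct moves per tower and period, and $O(\sqrt n\log n)$ in total.

An optimal planner does look at the goal. We will show that this gains only a constant factor.

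## 3 Preliminaries

Fix a set of $n\ge1$ blocks. A *state* $S$ is a partition of the blocks into nonempty sequences, called *towers*. The towers themselves are not ordered. We write $t(S)$ for their number and call the multiset of their heights the *shape* of $S$. The *level* of a block is its position in its tower, with level 1 on the table. The word *beneath* refers to any lower position in the same tower.

A *move* puts the top block of a tower on the table or on another tower. We permit the idle move of a lone block from the table to the table, which does not affect shortest plans. An *instance* is a pair $(I,G)$ of states, and a *plan* is a sequence of moves from $I$ to $G$. Let $\mathrm{opt}(I,G)$ be the minimum length of a plan. Moves are reversible, so $\mathrm{opt}(I,G)=\mathrm{opt}(G,I)$. The *saving* of the instance is
$$\mathrm{sav}=2n-\mathrm{opt}.$$

A block is *in position* if the sequence of blocks beneath it is the same in $I$ and $G$, and *misplaced* otherwise. Let $z$ be the number of blocks in position. Every misplaced block must move, so $\mathrm{opt}\ge n-z$. The planner US moves each misplaced block twice, except that one move suffices for a block that is on the table in $I$ or in $G$. Its plan length therefore satisfies
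$$2(n-z)-t(I)-t(G)\le \mathrm{US}\le 2(n-z).\tag{1}$$
We read $\mathrm{US}/\mathrm{opt}$ as 1 when $I=G$. From $\mathrm{US}\le2\,\mathrm{opt}$ and $\mathrm{US}\le2n$ we obtain
$$1\le \frac{\mathrm{US}}{\mathrm{opt}}\le 1+\frac{\mathrm{sav}}{n},\tag{2}$$
using the first bound if $\mathrm{sav}\ge n$ and the second otherwise.

Let $H_h=1+\frac12+\dots+\frac1h$, with $H_0=0$. The *harmonic weight* of a state $S$ with tower heights $h_1,\dots,h_s$ is
$$K(S)=\sum_{i=1}^s H_{h_i}.$$
Equivalently, each block of level $\ell$ contributes $1/\ell$. For every integer $L\ge1$ this gives
$$t(S)\le K(S)\le t(S)H_L+\frac{n}{L+1}.\tag{3}$$
Since $H_{2^k}\ge1+k/2$, every integer $h\ge1$ also satisfies
$$\sum_{k\ge1}\min\{1,h/2^k\}\le\lfloor\log_2h\rfloor+2\le2H_h.\tag{4}$$

A *random state of a given shape* is obtained by assigning the blocks to the positions of that shape by a uniformly random bijection. A distribution on instances is *symmetric* if, given the two shapes, $I$ and $G$ are independent random states of those shapes. The main example is the *uniform model*, in which $I$ and $G$ are independent and uniform among all states.

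## 4 Records

We first replace plans by linear orders of the blocks.

**Definition 1 (Records).** An *unstacking order* is a linear order $\sigma$ of all blocks in which each block precedes the blocks beneath it in $I$. A block is a *record* of $\sigma$ if it comes after all blocks beneath it in $G$. We write $\mathrm{rec}(\sigma)$ for the number of records and $R=\max_\sigma\mathrm{rec}(\sigma)$.

**Proposition 2.** *From an unstacking order $\sigma$ one can construct, in polynomial time, a plan of length at most $2n-\mathrm{rec}(\sigma)$. Moreover,*
$$R\le\mathrm{sav}\le R+2z.$$

*Proof.* Process the blocks in the order $\sigma$. Call a block *ready* once it and all blocks beneath it in $G$ have been processed. We maintain a state with three kinds of towers. The unprocessed blocks form bottom parts of the towers of $I$, the ready blocks form bottom parts of the towers of $G$, and every other block lies alone on the table.

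The next block $b$ is always at the top of its tower. If it is not a record, we put it on the table, and no block becomes ready. If it is a record, all blocks beneath it in $G$ are ready, and we move $b$ to its final place. Any other blocks that become ready lie alone on the table and follow $b$ consecutively in its goal tower. We stack them there. Each record moves once and every other block twice. This proves the first claim, and hence $R\le\mathrm{sav}$.

For the other inequality, take an optimal plan. The blocks that never move are in position and form bottom segments of initial towers. Each maximal such segment is a whole tower at some moment: either at the start, or just after the block that initially stands on it first moves. At that moment, insert moves that put every block of the segment on the table, including an idle move for the lowest one, and then rebuild the segment. Now every block moves. The order of the first moves is an unstacking order $\sigma$.

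Suppose that $b$ moves exactly once in the original plan. After this move, nothing beneath $b$ can move. All blocks beneath $b$ in $G$ have therefore moved earlier in the extended plan, so $b$ is a record of $\sigma$. Thus at least $n-z$ blocks move in the original plan, and at most $R$ of them move only once. It follows that $\mathrm{opt}\ge2(n-z)-R$. ∎

For an order that ignores the goal, the records are easy to count.

**Lemma 3.** *Fix $I$ and an unstacking order $\sigma$, and let $G$ be a random state of a given shape. Then $\mathbb E\,\mathrm{rec}(\sigma)=K(G)$ and $\mathbb E z\le K(G)$.*

*Proof.* Consider a goal position of level $\ell$. Its block is a record exactly if it is the last in $\sigma$ among the $\ell$ blocks at or beneath that position. This has probability $1/\ell$. The block can be in position only if it also has level $\ell$ in $I$. At most $n/\ell$ blocks have that level, so this has probability at most $1/\ell$. Sum over all positions. ∎

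## 5 Bounding the Saving

We now bound the maximum over all unstacking orders. Until Section 5.3, fix $I$, with tower heights $h_1,\dots,h_s$.

### 5.1 Slicing an Order

**Definition 4 (Stumps and slices).** A *stump* is a set of blocks that contains, with each block, all blocks beneath it in $I$. A *$q$-slice* is a pair of stumps $A\subseteq B$ with $|A|=q$ and $|B|\le2q$.

For any sets of blocks $A\subseteq B$, let
$$X(A,B)=\bigl|\{b\in B\setminus A:\text{no block of }A\text{ is beneath }b\text{ in }G\}\bigr|.$$
This number cannot decrease when $A$ shrinks or $B$ grows. Let $Y_q$ be its maximum over all $q$-slices. We use the scales
$$\mathcal Q=\{2s,4s,8s,\dots\}\cap[1,n).$$

**Lemma 5.** *For every goal state, $R\le2s+\sum_{q\in\mathcal Q}Y_q$.*

*Proof.* Given an unstacking order, let $Q_q$ consist of its last $\min\{q,n\}$ blocks. For $q\in\mathcal Q$, the pair $(Q_q,Q_{2q})$ is a $q$-slice. A record in $Q_{2q}\setminus Q_q$ precedes every block of $Q_q$, so no such block is beneath it in $G$. There are therefore at most $Y_q$ of these records. The sets $Q_{2q}\setminus Q_q$, together with $Q_{2s}$, cover all blocks. ∎

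### 5.2 Rounding the Slices

A union bound over all slices would lose a logarithmic factor. We avoid this by rounding the smaller stump down and the larger stump up. The grid has to depend on the tower heights as well as on the scale. Put
$$F(d)=\sum_{i=1}^s\min\{h_i,d\},$$
and for $q\in\mathcal Q$ let $d_q$ be the largest $d\in\{1,2,4,\dots\}$ with $F(d)\le q/2$. It exists because $F(1)=s\le q/2$, while $F(d)=n$ for large $d$.

**Lemma 6.** *For each $q\in\mathcal Q$ there is a family $\mathcal P_q$ of at most $8^{q/d_q}$ pairs $A'\subseteq B'$, depending only on $I$ and $q$, with the following properties.*

1. *Every pair satisfies $|A'|\ge q/2$ and $|B'|\le5q/2$.*
2. *For every goal state, $Y_q\le\max_{(A',B')\in\mathcal P_q}X(A',B')$.*

*Furthermore, $\sum_{q\in\mathcal Q}q/d_q\le8K(I)$.*

*Proof.* Write $d=d_q$. Suppose that a $q$-slice $(A,B)$ has $x_i$ and $y_i$ blocks, respectively, in tower $i$. Set $a_i=\lfloor x_i/d\rfloor$ and $b_i=\lfloor y_i/d\rfloor$. Let $A'$ contain the lowest $da_i$ blocks of tower $i$, and let $B'$ contain its lowest $\min\{h_i,d(b_i+1)\}$ blocks. Let $\mathcal P_q$ consist of all pairs obtained in this way.

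We have $A'\subseteq A\subseteq B\subseteq B'$, which gives property 2. Either rounding changes at most $\min\{h_i,d\}$ blocks of tower $i$, and so at most $F(d)\le q/2$ blocks in total. This gives property 1.

Let $u$ be the number of towers of height at least $d$. Then $ud\le F(d)\le q/2$. In all other towers, $a_i=b_i=0$. A rounded pair is thus determined by $2u$ nonnegative integers $a_i$ and $b_i-a_i$, whose sum is at most $m=\lfloor2q/d\rfloor$. Hence
$$|\mathcal P_q|\le\binom{m+2u}{2u}\le2^{m+2u}\le 8^{q/d}.$$

Finally, $F(2d)\le2F(d)$ implies $d_{2q}\ge2d_q$ for consecutive scales. So the numbers $2d_q$ are distinct powers of two. The maximality of $d_q$ gives $q<2F(2d_q)$. By (4),
$$\sum_{q\in\mathcal Q}\frac q{d_q}\le4\sum_{k\ge1}\frac{F(2^k)}{2^k}=4\sum_{i=1}^s\sum_{k\ge1}\min\{1,h_i/2^k\}\le8K(I).\qquad∎$$

Each rounded pair is unlikely to have a large value of $X$. The following lemma is proved in the appendix.

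**Lemma 7.** *Let $A\subseteq B$ be fixed nonempty sets of blocks with $|A|\ge|B|/5$. Let $G$ be a random state with tower heights $g_1,\dots,g_r$. Then*
$$\mathbb E\,(9/8)^{X(A,B)}\le\exp\Bigl(\sum_{j=1}^r\min\{1,\,g_j|B|/n\}\Bigr).$$

### 5.3 The Harmonic Law

We can now determine the expected saving for every pair of shapes.

**Theorem 8 (Harmonic law).** *Let $I$ and $G$ be independent random states of any two given shapes. Then*
$$\max\{K(I),K(G)\}\le 2n-\mathbb E\,\mathrm{opt}(I,G)\le100\,\bigl(K(I)+K(G)\bigr).$$

*Proof.* Condition on $I$. Proposition 2 and Lemma 3 give $\mathbb E\,\mathrm{sav}\ge K(G)$.

For the upper bound, let $g_1,\dots,g_r$ be the goal heights. By Jensen's inequality and Lemmas 6 and 7,
$$(9/8)^{\mathbb EY_q}\le\sum_{(A',B')\in\mathcal P_q}\mathbb E\,(9/8)^{X(A',B')}\le8^{q/d_q}\exp\Bigl(\sum_j\min\Bigl\{1,\frac{5g_jq}{2n}\Bigr\}\Bigr).$$
Since $1/\ln(9/8)<8.5$, it follows that
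$$\mathbb EY_q\le8.5\Bigl(\frac q{d_q}\ln8+\sum_j\min\Bigl\{1,\frac{5g_jq}{2n}\Bigr\}\Bigr).$$

We sum over $q\in\mathcal Q$. By Lemma 6, the first term in the parentheses sums to at most $(8\ln8)K(I)\le17K(I)$. The $k$-th largest scale is less than $n/2^{k-1}$. So (4) gives, for each $j$,
$$\sum_{q\in\mathcal Q}\min\Bigl\{1,\frac{5g_jq}{2n}\Bigr\}\le\sum_{k\ge1}\min\Bigl\{1,\frac{5g_j}{2^k}\Bigr\}\le\lfloor\log_2g_j\rfloor+5\le5H_{g_j}.$$
Proposition 2, Lemmas 3 and 5, and $s\le K(I)$ now yield
$$\mathbb E\,\mathrm{sav}\le2K(I)+8.5\bigl(17K(I)+5K(G)\bigr)+2K(G)=146.5\,K(I)+44.5\,K(G).$$

Since $\mathrm{opt}(I,G)=\mathrm{opt}(G,I)$, both the lower and the upper bound also hold with the shapes exchanged. Taking the larger lower bound and the average of the upper bounds proves the theorem. ∎

## 6 Case Studies

We apply Theorem 8 to the uniform model and then to other instance generators.

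### 6.1 Uniform Instances

We need some statistics of uniform states, which are derived in the appendix.

**Lemma 9.** *Let $S$ be uniform among all states on $n$ blocks.*

1. *$\sqrt n-\frac12\le\mathbb E\,t(S)\le\sqrt n$ and $\operatorname{Var}t(S)\le\sqrt n$.*
2. *For every $h$, the expected number of towers of height $h$ is at most 1.*
3. *$\bigl|\mathbb EK(S)-\frac12\sqrt n\ln n\bigr|\le2\sqrt n$.*

*In the uniform model, moreover, $\mathbb Ez\le\sqrt n$.*

**Theorem 10 (The Slaney–Thiébaux conjecture).** *In the uniform model,*
$$\mathbb E\,\mathrm{opt}=2n-\Theta(\sqrt n\log n)\qquad\text{and}\qquad\mathbb E\,\frac{\mathrm{US}}{\mathrm{opt}}=1+\Theta\Bigl(\frac{\log n}{\sqrt n}\Bigr).$$

*Proof.* Condition on the shapes, apply Theorem 8, and average. By Lemma 9,
$$\bigl(\tfrac12-o(1)\bigr)\sqrt n\ln n\le\mathbb E\,\mathrm{sav}\le(100+o(1))\sqrt n\ln n.$$
This is the first claim. With (2), it also gives the upper bound on the ratio. For the lower bound, (1) and $\mathrm{opt}\le2n$ give
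$$\frac{\mathrm{US}}{\mathrm{opt}}-1\ge\frac{\mathrm{US}-\mathrm{opt}}{2n}\ge\frac{\mathrm{sav}-2z-t(I)-t(G)}{2n}.$$
By Lemma 9, the terms subtracted from $\mathrm{sav}$ have total expectation at most $4\sqrt n$. ∎

The upper bound on the ratio holds for every planner that moves only misplaced blocks, each at most twice, because (2) uses nothing else. This includes the refinements of US studied in [3,6,7].

### 6.2 A Planner That Saves More

By Lemmas 3 and 9, an order that ignores the goal has about $\frac12\sqrt n\ln n$ records on average. A simple adaptive rule doubles this number.

We list the blocks one after another, and let $Q$ be the stump of blocks not yet listed. Call a block *wanted* if it is the lowest block of $Q$ in its goal tower. A block is a record exactly if it is wanted when it is listed. The rule digs in an initial tower with several wanted blocks, since the highest of them tends to be near the top.

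**Algorithm 1: Dig$(I,G)$**

1. Number the initial towers in the order of their smallest block names. Let $Q$ contain all blocks.
2. While $Q\ne\emptyset$, perform one of the following steps and delete the listed blocks from $Q$.
   - *Dig.* If some initial tower contains at least two wanted blocks, take the first such tower. List its blocks in $Q$ from the top down to its highest wanted block, inclusive.
   - *Sweep.* Otherwise, take the first initial tower that meets $Q$. List all its blocks in $Q$ from the top down.
3. Return the plan that Proposition 2 constructs from the list.

The algorithm runs in $O(n^2)$ time. In its analysis, each dig yields a record and consumes at most half a unit of harmonic weight in expectation, while the sweeps consume little in total. The full proof is in the appendix.

**Theorem 11.** *In the uniform model, the expected plan length of Algorithm 1 is at most*
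$$2n-\sqrt n\ln n+O(\sqrt n\log\log n).$$
*Consequently, $(1-o(1))\sqrt n\ln n\le2n-\mathbb E\,\mathrm{opt}\le(100+o(1))\sqrt n\ln n$.*

### 6.3 Other Generators

Theorem 8 applies to every generator that assigns blocks to positions at random. For example, if all towers of both states have height $h$, the expected saving is $\Theta(nH_h/h)$. The theorem also identifies exactly when almost all blocks must move twice.

**Corollary 12.** *For any sequence of symmetric distributions, $\mathbb E\,\mathrm{opt}=2n-o(n)$ holds if and only if $\mathbb E[t(I)+t(G)]=o(n)$. In that case, $\mathbb E[\mathrm{US}/\mathrm{opt}]\to1$.*

*Proof.* By Theorem 8, $\mathbb E\,\mathrm{sav}=o(n)$ is equivalent to $\mathbb E[K(I)+K(G)]=o(n)$. By (3), with $L$ an arbitrarily large constant, this is equivalent to $\mathbb E[t(I)+t(G)]=o(n)$. The last claim follows from (2). ∎

## 7 Conclusion

On uniformly random Blocks World instances, optimal planning improves on unstacking and restacking by $\Theta(\sqrt n\log n)$ moves on average. The relative gain therefore tends to zero, as Slaney and Thiébaux conjectured. For arbitrary shapes, the expected saving is governed by the harmonic weights of the two states.

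We have not determined the constant in the second-order term, and the upper bound of 100 is not optimized. It remains open whether $(2n-\mathbb E\,\mathrm{opt})/(\sqrt n\ln n)$ converges, and whether a polynomial-time planner can attain a $1-o(1)$ fraction of the optimal saving.

## References

1. Boucheron, S., Lugosi, G., Massart, P.: *Concentration Inequalities: A Nonasymptotic Theory of Independence.* Oxford University Press (2013)
2. Chenoweth, S.V.: On the NP-hardness of blocks world. In: Proc. AAAI (1991)
3. Gupta, N., Nau, D.S.: On the complexity of blocks-world planning. Artificial Intelligence 56, 223–254 (1992)
4. Rényi, A.: Théorie des éléments saillants d'une suite d'observations. Ann. Fac. Sci. Univ. Clermont-Ferrand 8, 7–13 (1962)
5. Selman, B.: Near-optimal plans, tractability, and reactivity. In: Proc. KR (1994)
6. Slaney, J., Thiébaux, S.: Linear time near-optimal planning in the Blocks World. In: Proc. AAAI (1996)
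7. Slaney, J., Thiébaux, S.: Blocks World revisited. Artificial Intelligence 125, 119–153 (2001)

## Appendix

**Proof of Lemma 7.** Condition on the set of goal positions occupied by $B$, and let $M$ be the number of goal towers that meet $B$. The positions of $A$ form a uniformly random $|A|$-element subset of these positions.

Write $X(A,B)=\sum_jX_j$, where $j$ ranges over the $M$ towers and $X_j$ counts the blocks in tower $j$. The event $X_j\ge k$ says that tower $j$ has at least $k$ positions of $B$, and that the lowest $k$ of them avoid $A$. Any $k$ specified positions of $B$ avoid $A$ with probability at most $(1-|A|/|B|)^k\le(4/5)^k$. Hence, for all integers $k_j\ge0$,
$$\Pr[X_j\ge k_j\text{ for all }j]\le\prod_j(4/5)^{k_j}.$$

Put $c_0=1$ and $c_k=\frac18(9/8)^{k-1}$ for $k\ge1$. Then
$$(9/8)^{X_j}=\sum_{k\ge0}c_k\mathbf 1[X_j\ge k]\qquad\text{and}\qquad\sum_{k\ge0}c_k(4/5)^k=2.$$
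Expanding the product over $j$ shows that the conditional expectation of $(9/8)^{X(A,B)}$ is at most $2^M$.

It remains to bound $\mathbb E\,2^M$. Let $\rho=|B|/n$ and $p_j=\min\{1,\rho g_j\}$. For a fixed set $J$ of goal towers, the probability that all of them meet $B$ is at most $\prod_{j\in J}p_j$. To see this, discard the towers with $p_j=1$ and take a union bound over one position in each remaining tower. Any $k$ specified positions all hold blocks of $B$ with probability at most $\rho^k$.

Since $2^M$ counts the sets $J$ whose towers all meet $B$, we conclude that
$$\mathbb E\,2^M\le\prod_{j=1}^r(1+p_j)\le\exp\Bigl(\sum_{j=1}^rp_j\Bigr).\qquad∎$$

**Proof of Lemma 9.** *Part 1.* There are $\frac{n!}{k!}\binom{n-1}{k-1}$ states with $k$ towers: cut a permutation into $k$ nonempty pieces and forget the order of the pieces. Write $T=t(S)$, $\mu=\mathbb ET$ and $p_k=\Pr[T=k]$. Then
$$k(k+1)\,p_{k+1}=(n-k)\,p_k\qquad(k\ge1).$$
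Summing over $k$ gives $\mathbb E[T(T-1)]=n-\mu$, that is, $\mathbb ET^2=n$. In particular, $\mu\le\sqrt n$. Multiplying by $k$ before summing gives $\mathbb E[T(T-1)^2]=n\mu-n$, that is, $\mathbb ET^3=(n-1)\mu+n$. By the Cauchy–Schwarz inequality,
$$n^2=(\mathbb ET^2)^2\le\mu\,\mathbb ET^3\le n(\mu^2+\mu).$$
Thus $\mu\ge\sqrt n-\frac12$ and $\operatorname{Var}T=n-\mu^2\le\mu\le\sqrt n$.

*Part 2.* Let $a_m$ be the number of states on $m$ blocks, divided by $m!$. We have $a_0=1$ and $a_m=\sum_{k\ge1}\binom{m-1}{k-1}/k!$ for $m\ge1$, so the sequence is nondecreasing. For $h\le n$, there are $n!/(n-h)!$ possible towers of height $h$, and each occurs in $(n-h)!\,a_{n-h}$ states. The expected number of such towers is therefore $a_{n-h}/a_n\le1$.

*Part 3.* Let $N_\ell$ be the number of blocks of level $\ell$, which equals the number of towers of height at least $\ell$. Parts 1 and 2 give $\sqrt n-\ell\le\mathbb EN_\ell\le\sqrt n$. With $L=\lfloor\sqrt n\rfloor$,
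$$\mathbb EK(S)\ge\sum_{\ell=1}^L\frac{\sqrt n-\ell}{\ell}\ge\tfrac12\sqrt n\ln n-\sqrt n.$$
In the other direction, (3) gives $\mathbb EK(S)\le\sqrt n\,H_L+\sqrt n\le\frac12\sqrt n\ln n+2\sqrt n$.

Finally, condition on $I$ in the uniform model. A block of level $\ell$ in $I$ has the same level in $G$ with probability $\mathbb EN_\ell/n\le1/\sqrt n$. Summing over the blocks gives $\mathbb Ez\le\sqrt n$. ∎

**Proof of Theorem 11.** Let $x_i$ be the number of blocks of $Q$ in initial tower $i$. The potential $\Phi=\sum_iH_{x_i}$ falls from $K(I)$ to 0 during the algorithm. Let $\Delta_{\rm dig}$ and $\Delta_{\rm sweep}$ be its total decreases in digs and in sweeps. Let $D$ be the number of digs. Each dig lists a record, so the returned plan has length at most $2n-D$.

*Digs.* Condition on $G$ and on the set of blocks in each initial tower. The orders within the initial towers are then independent and uniform. The choice of a step depends only on the conditioned data and on the blocks already listed. So does the decision to end a dig. At the start of each step, the orders of the remaining blocks are therefore still independent and uniform, given the history.

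Consider a dig in a tower with $x$ remaining blocks, $m\ge2$ of which are wanted. The block of level $\ell$ is listed exactly if all $m$ wanted blocks have level at most $\ell$. The conditional expected decrease of $\Phi$ is thus
$$\sum_{\ell=m}^x\frac1\ell\,\frac{\binom\ell m}{\binom xm}=\frac1{m\binom xm}\sum_{\ell=m}^x\binom{\ell-1}{m-1}=\frac1m\le\frac12.$$
Summing over the at most $n$ steps gives $\mathbb E\Delta_{\rm dig}\le\frac12\mathbb ED$. Hence
$$\mathbb ED\ge2\,\mathbb EK(I)-2\,\mathbb E\Delta_{\rm sweep}.\tag{5}$$

*Large stumps meet most goal towers.* Let $n$ be large, and put $w=\sqrt n/\ln n$ and $q_0=\sqrt n\,(\ln n)^4$. Call a goal tower *tall* if its height is at least $w$. Call the instance *regular* if $t(I),t(G)\le2\sqrt n$ and every stump of size at least $q_0$ is disjoint from fewer than $w$ tall goal towers.

By Lemma 9 and Chebyshev's inequality, the bounds on $t(I)$ and $t(G)$ fail with probability at most $2/\sqrt n$. Condition on a state $I$ and a goal shape that satisfy them. There are at most $(n+1)^{2\sqrt n}$ stumps and at most $2^{2\sqrt n}$ sets of goal towers. A fixed set of at least $w$ tall towers has at least $w^2$ positions. These avoid a fixed stump of size at least $q_0$ with probability at most
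$$(1-q_0/n)^{w^2}\le\exp\bigl(-\sqrt n\,(\ln n)^2\bigr).$$
By a union bound, the instance is regular with probability $1-O(1/\sqrt n)$. Since $\Delta_{\rm sweep}\le K(I)\le n$, the other instances contribute $O(\sqrt n)$ to $\mathbb E\Delta_{\rm sweep}$.

*Early sweeps.* In a regular instance, consider the sweeps that begin with $|Q|\ge q_0$. Let $u$ be the number of goal towers that are not tall. Lemma 9 gives $\mathbb Eu\le w$.

At the start of such a sweep there are at least $t(G)-u-w$ wanted blocks. They lie in distinct initial towers, since otherwise the algorithm would dig. Each sweep exhausts an initial tower, so at most $t(I)-k+1$ initial towers meet $Q$ before the $k$-th sweep. The number of early sweeps is therefore at most
$$|t(I)-t(G)|+u+w+1.$$
By Lemma 9, this quantity has expectation $O(n^{1/4}+w)=O(\sqrt n/\log n)$. Each sweep lowers $\Phi$ by at most $H_n$. So the early sweeps contribute $O(\sqrt n)$.

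*Late sweeps.* Let $L=\lceil(\ln n)^4\rceil$. Once $|Q|<q_0$, the argument for (3) gives
$$\Phi\le t(I)H_L+q_0/L.$$
In a regular instance this is $O(\sqrt n\log\log n)$, and it bounds the total decrease in all remaining sweeps.

Altogether, $\mathbb E\Delta_{\rm sweep}=O(\sqrt n\log\log n)$. By (5) and Lemma 9,
$$\mathbb ED\ge\sqrt n\ln n-O(\sqrt n\log\log n).$$
This proves the bound on the plan length, and with it the lower bound on $2n-\mathbb E\,\mathrm{opt}$. The upper bound was shown in the proof of Theorem 10. ∎
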